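\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title[Hard wall asymptotics on the tree / a short proof]
{Hard Wall Asymptotics for the Gaussian Free Field on the Tree:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the probability that the minimum of the discrete Gaussian free
field on the binary tree exceeds its typical value by $u$. Fels, Hartung
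and Louidor determined the logarithm of this probability up to $o(u)$,
and its logarithmic derivative up to $O(1)$. We give a short proof of
both estimates, in a somewhat larger range of $u$. The Legendre transform
of the logarithmic tail obeys a doubling relation with an error of at most
$\log 3$. Iterating this relation determines the transform, and a one-sided
bound on the second derivative then recovers both the tail and its slope.
The only non-elementary input is the convergence in law of the centered
minimum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Setup and previous results}
Let $\bbT$ be the infinite rooted tree in which every vertex has two
children. Write $|x|$ for the depth of a vertex $x$, $x\wedge y$ for the
last common ancestor of $x$ and $y$, and $\bbL_n$ for the set of vertices
of depth $n$. The discrete Gaussian free field (DGFF) on $\bbT$ is the
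mean zero Gaussian field $h$ with
\begin{equation}\label{e:cov}
\rmE\big[h(x)h(y)\big]=|x\wedge y|\,.
\end{equation}
Equivalently, $h$ is a branching random walk (BRW): it vanishes at the root
and has independent standard Gaussian increments along the edges. For
$n\geq1$ and $u\in\bbR$ we consider the event
\begin{equation}\label{e:event}
\Omega_n(u):=\Big\{\min_{\bbL_n}h\geq -m_n+u\Big\}\,,\qquad
m_n:=c_0n-\frac{3}{2c_0}\log n\,,\qquad c_0:=\sqrt{2\log2}\,.
\end{equation}
The choice $u=m_n$ gives the \emph{hard wall event} $\Omega_n^+$, on which
$h$ is non-negative throughout $\bbL_n$.

Events of this kind describe a random interface which cannot cross a
substrate. For the planar DGFF, the leading order of their logarithmic
probability was found by Bolthausen, Deuschel and Giacomin~\cite{BDG}, and
the order of the next term by Fels, Louidor and Wu~\cite{FLW}. The tree is
the hierarchical counterpart of that model.

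The centering in~\eqref{e:event} is explained by a theorem of
A\"id\'ekon~\cite[Theorem~1.1]{Aid}. Applied to the BRW
$c_0h(x)+c_0^2|x|$, it states that for some random variable $Z$ with values
in $(0,\infty)$,
\begin{equation}\label{e:aid}
p_n(u):=\rmP\big(\Omega_n(u)\big)
\underset{n\to\infty}{\longrightarrow}
p_\infty(u):=\rmE\exp\big(-Z\rme^{c_0u}\big)\,,\qquad u\in\bbR\,.
\end{equation}
When $u$ grows with $n$, at most linearly, Chen and He~\cite{CH} proved
that $-\log p_n(u)\sim u^2/2$. For the hard wall itself, Roy~\cite{Roy}
obtained
\begin{equation}
-\log\rmP(\Omega_n^+)=\tfrac12\big(m_n-c_0\log_2n\big)^2+O(n)\,.
\end{equation}
Fels, Hartung and Louidor~\cite[Theorem~1.1]{FHL1} then identified the
linear term of $-\log p_n(u)$, and estimated the derivative of this function
up to a bounded error. Their description of the conditioned field
in~\cite{FHL1,FHL2} is built on that theorem.

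\subsection{Results}
The purpose of this paper is to give a short proof of the theorem of Fels,
Hartung and Louidor, in the following form.

\begin{theorem}\label{t:main}
There is a continuous function $\theta:\bbR\to\bbR$ of period $1$ such that
the following holds for every positive sequence $b_n=o(n)$. As
$u\to\infty$, uniformly over all $n$ with $u\leq2^{b_n}$,
\begin{equation}\label{e:value}
-\log\rmP\big(\Omega_n(u)\big)
=\frac{(u-c_0\log_2u)^2}{2}+\theta(\log_2u)\,u+o(u)\,.
\end{equation}
Furthermore, uniformly over all $n\geq1$ and $u\in(-\infty,2^{b_n}]$,
\begin{equation}\label{e:slope}
-\frac{\rmd}{\rmd u}\log\rmP\big(\Omega_n(u)\big)
=u^+-c_0\log_2(u\vee1)+O(1)\,.
\end{equation}
\end{theorem}

\subsubsection{Remarks on Theorem~\ref{t:main}}
\begin{enumerate}
\item
The statement in~\cite{FHL1} is the case $b_n=\sqrt n$. There the
coefficient of $u$ is written as a bounded function of the fractional part
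of $\log_2u$; this function is the restriction of $\theta$ to $[0,1)$.
The continuity of the coefficient, and the possibility of taking
$b_n=n^{1-\epsilon}$, are noted in the remarks of that paper.

\item
The only result which we quote without proof is~\eqref{e:aid}, which is
also an input in~\cite{FHL1}. Of the limit we use only that it is the tail
function of a real random variable, and that it is continuous and strictly
positive. No rate of decay is assumed.

\item
Formula~\eqref{e:theta} below expresses $\theta$ as a monotone limit in
terms of $p_\infty$. We do not settle the question, raised in~\cite{FHL1},
of whether $\theta$ is constant.
\end{enumerate}

Taking $u=m_n$, so that $\log_2u=\log_2n+\log_2c_0+o(1)$, we obtain the
hard wall probability (compare~\cite[Corollary~1.2]{FHL1}).

\begin{corollary}
Let $\theta^+(s):=c_0\,\theta(s+\log_2c_0)-c_0^2\log_2c_0$. Then, as
$n\to\infty$,
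\begin{equation}
-\log\rmP(\Omega_n^+)
=\tfrac12\big(m_n-c_0\log_2n\big)^2+\theta^+(\log_2n)\,n+o(n)\,.
\end{equation}
\end{corollary}

\subsection{Proof overview}
The proof in~\cite{FHL1}, which is the only earlier one known to us, treats
the two estimates separately. For~\eqref{e:value}, it tilts the first
$\lfloor\log_2u\rfloor$ generations and shows that the resulting model has
a free energy. For~\eqref{e:slope}, it writes the derivative as a conditional
mean and bounds this mean by FKG comparisons, which lead to a random walk in
a pinning potential and to ballot estimates. It also imports bounds on both
tails of the minimum.

None of these steps is needed here. For $1\leq n\leq\infty$ we work only
with the function $F_n$ and its Legendre transform $\Lambda_n$, given by
\begin{equation}\label{e:defs}
F_n(u):=-\log p_n(u)\,,\qquad
\Lambda_n(\lambda):=\sup_{u\in\bbR}\big(\lambda u-F_n(u)\big)\,,
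\quad\lambda\geq0\,.
\end{equation}

\subsubsection{A doubling relation}
Up to a shift, $p_{n+1}$ is obtained from $p_n$ by convolving with a
Gaussian and squaring. On the transform, the convolution adds $\lambda^2/2$
up to a bounded error, and the squaring doubles both the argument and the
value. Thus
\begin{equation}\label{e:idea}
\Lambda_{n+1}(2\lambda)
=2\Lambda_n(\lambda)+\lambda^2+2\lambda(m_{n+1}-m_n)+O(1)\,.
\end{equation}
After division by $2\lambda$, the errors are summable along
$\lambda,2\lambda,4\lambda,\dots$. Large values of $\lambda$ are thereby
reduced to bounded ones, where~\eqref{e:aid} applies. The outcome is
\[
\Lambda_n(\lambda)=\tfrac12\lambda^2+c_0\lambda\log_2\lambda
-\theta(\log_2\lambda)\,\lambda+o(\lambda)\,.
\]

\subsubsection{Inverting the transform}
The minimum contains an independent Gaussian summand of variance
$\sigma_n^2=1-2^{-n}$, which forces $F_n''\leq\sigma_n^{-2}$. This bound
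matches the quadratic term of $\Lambda_n$ almost exactly. For this reason,
the values of $\Lambda_n$ at $0$, $\lambda$ and $2\lambda$ suffice to
locate the maximizer in~\eqref{e:defs} up to $O(1)$. Within a bounded
distance of that point we have $F_n(u)=\lambda u-\Lambda_n(\lambda)+O(1)$
and $F_n'(u)=\lambda+O(1)$. These are the two assertions of the theorem.

\subsubsection{Origin of the ingredients}
Splitting off the Gaussian summand is an idea of Roy~\cite{Roy}. It is used
in~\cite[Lemma~3.2]{FHL1} to estimate $F_n'(u)$ up to $O(\log u)$, and a
planar version is central to~\cite{FLW}. That Gaussian smoothing bounds the
second logarithmic derivative on one side is well known (see,
e.g.,~\cite{EL}), and the argument of Lemma~\ref{l:gap} is standard in
smooth optimization~\cite{Nes}. Obtaining a periodic function by iterating
a functional equation for a transform is classical for Galton--Watson
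processes in the B\"ottcher case~\cite{BB,FW}. A generation by generation
analysis is also used by Winstein~\cite{Win}, for the BRW confined between
two walls. What is added here is the relation~\eqref{e:idea}, and the
observation that the bound on $F_n''$ is sharp enough to
yield~\eqref{e:slope}.

\subsubsection*{Paper outline}
Section~\ref{s:prelim} contains three elementary lemmas on $F_n$ and
$\Lambda_n$. Section~\ref{s:proof} derives the doubling relation, locates
the maximizer and proves Theorem~\ref{t:main}.

\section{Branching random walk preliminaries}\label{s:prelim}
Throughout, $N$ denotes a standard Gaussian variable and, for $n\geq1$,
\begin{equation}\label{e:dn}
\sigma_n^2:=1-2^{-n}\geq\tfrac12\,,\qquad
d_n:=m_{n+1}-m_n=c_0-\frac{3}{2c_0}\log\frac{n+1}{n}\leq c_0\,.
\end{equation}
The index $n$ is finite unless stated otherwise. Note that $F_n$ is
non-negative and non-decreasing, and tends to $0$ at $-\infty$. In
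particular $\Lambda_n(0)=0$.

\subsection{An upper bound on the second derivative}

\begin{lemma}\label{l:curv}
For every $n\geq1$, the function $F_n$ is finite and smooth, and
$F_n''\leq\sigma_n^{-2}$.
\end{lemma}

\begin{proof}
Let $\xi:=2^{-n}\sum_{y\in\bbL_n}h(y)$. For $x\in\bbL_n$ and
$1\leq k\leq n$, the proportion of $y\in\bbL_n$ with $|x\wedge y|\geq k$
is $2^{-k}$. Hence~\eqref{e:cov} gives
$\rmE[\xi h(x)]=\sum_{k=1}^n2^{-k}=\sigma_n^2$, and averaging over $x$
gives $\rmE\xi^2=\sigma_n^2$. The Gaussian vector
$(h(x)-\xi)_{x\in\bbL_n}$ is therefore independent of $\xi$, and so is
$\zeta:=m_n+\min_{\bbL_n}h-\xi$. Consequently
\[
p_n(u)=\rmP(\xi+\zeta\geq u)
=\frac{1}{\sqrt{2\pi}\,\sigma_n}\int_\bbR
\rme^{-(u-s)^2/(2\sigma_n^2)}\,\rmP(\zeta\geq s)\,\rmd s\,,
\]
which is positive and smooth in $u$. Expanding the square, we get
$\rme^{u^2/(2\sigma_n^2)}p_n(u)=\int\rme^{us/\sigma_n^2}\,\nu(\rmd s)$ for
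a positive measure $\nu$ which does not depend on $u$. By H\"older's
inequality the logarithm of this integral, namely
$u^2/(2\sigma_n^2)-F_n(u)$, is convex.
\end{proof}

\subsection{The tilted recursion}
Conditioning on the first generation, we have
$p_{n+1}(u)=\big(\rmE\,p_n(u-d_n-N)\big)^2$. For $1\leq n\leq\infty$ set
\[
w_{n,\lambda}(u):=\rme^{\lambda u}p_n(u)\,,\qquad\text{so that}\qquad
\sup_{u\in\bbR}w_{n,\lambda}(u)=\rme^{\Lambda_n(\lambda)}\,.
\]
Since $\rmE[\rme^{\lambda N}f(N)]=\rme^{\lambda^2/2}\,\rmE f(N+\lambda)$
for measurable $f\geq0$, the recursion takes the form
\begin{equation}\label{e:rec}
\rme^{\lambda u}\sqrt{p_{n+1}(u)}
=\rme^{\lambda d_n+\lambda^2/2}\;
\rmE\,w_{n,\lambda}(u-d_n-\lambda-N)\,.
\end{equation}
Its first use is to transfer the convergence~\eqref{e:aid} to the
transforms.

\begin{lemma}\label{l:conv}
For $\lambda>0$ and $1\leq n\leq\infty$, the supremum defining
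$\Lambda_n(\lambda)$ is finite and attained. The function $\Lambda_\infty$
is continuous on $(0,\infty)$, and $\Lambda_n\to\Lambda_\infty$ uniformly
on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. The centered minima are tight by~\eqref{e:aid}, so there
is $K$ such that $\sqrt{p_n(u)}\leq\rme^{-c_0\lambda-\lambda^2/2}$ for all
$u\geq K$ and $n\geq1$. Multiplying~\eqref{e:rec} by $\sqrt{p_{n+1}(u)}$
and using $d_n\leq c_0$, we get
$w_{n+1,\lambda}(u)\leq\rme^{\Lambda_n(\lambda)}$ for $u\geq K$. For
$u\leq K$ we have $w_{n+1,\lambda}(u)\leq\rme^{\lambda K}$. Thus
\[
\Lambda_{n+1}(\lambda)\leq\Lambda_n(\lambda)\vee\lambda K\,.
\]
Since $p_1(u)=\rmP(N\geq u-c_0)^2$, we have $\Lambda_1(\lambda)<\infty$.
Hence $w_{n,\lambda}(u)$ is bounded uniformly in $u$ and $n<\infty$, and
by~\eqref{e:aid} the same bound holds for $n=\infty$.

Now let $\lambda$ range over $[a,b]\subset(0,\infty)$. For all
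$1\leq n\leq\infty$,
\begin{equation}\label{e:tails}
w_{n,\lambda}(u)\leq\rme^{au}\quad(u\leq0)\,,\qquad
w_{n,\lambda}(u)\leq\rme^{-u}w_{n,b+1}(u)\leq C_b\,\rme^{-u}
\quad(u\geq0)\,.
\end{equation}
In particular the continuous function $w_{n,\lambda}$ attains its supremum.
The functions $p_n$ are monotone and $p_\infty$ is continuous, so the
convergence in~\eqref{e:aid} is locally uniform. Together
with~\eqref{e:tails}, this shows that
$w_{n,\lambda}(u)\to w_{\infty,\lambda}(u)$ uniformly in
$(u,\lambda)\in\bbR\times[a,b]$. Therefore
$\rme^{\Lambda_n}\to\rme^{\Lambda_\infty}$ uniformly on $[a,b]$, and we may
take logarithms because $\rme^{\Lambda_\infty}\geq p_\infty(0)>0$. Finally,
$\Lambda_\infty$ is convex and finite on $(0,\infty)$, hence continuous.
\end{proof}

\subsection{The gap in the Legendre inequality}
For $\lambda>0$, fix a point $u_n(\lambda)$ at which the supremum
in~\eqref{e:defs} is attained. For $u\in\bbR$ and $\lambda\geq0$ put
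\[
D_n(u,\lambda):=F_n(u)+\Lambda_n(\lambda)-\lambda u\ \geq\ 0\,.
\]
By the choice of $u_n(\lambda)$,
\begin{equation}\label{e:touch}
D_n\big(u_n(\lambda),\lambda\big)=0\,,\qquad
F_n'\big(u_n(\lambda)\big)=\lambda\,.
\end{equation}

\begin{lemma}\label{l:gap}
For all $n\geq1$ and $u\in\bbR$,
\begin{align}
D_n(u,\lambda)&\geq\tfrac12\sigma_n^2\big(F_n'(u)-\lambda\big)^2
&&\text{if }\lambda\geq0\,,\label{e:low}\\
D_n(u,\lambda)&\leq\big(u-u_n(\lambda)\big)^2
&&\text{if }\lambda>0\,.\label{e:up}
\end{align}
\end{lemma}

\begin{proof}
By Taylor's formula and Lemma~\ref{l:curv}, for all $v,t\in\bbR$,
\[
0\leq D_n(v+t,\lambda)
\leq D_n(v,\lambda)+t\big(F_n'(v)-\lambda\big)+\frac{t^2}{2\sigma_n^2}\,.
\]
For~\eqref{e:low}, take $v=u$ and $t=\sigma_n^2(\lambda-F_n'(u))$.
For~\eqref{e:up}, take $v=u_n(\lambda)$ and $t=u-v$, and
use~\eqref{e:touch} and $2\sigma_n^2\geq1$.
\end{proof}

\section{Sharp asymptotics for the right tail}\label{s:proof}

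\subsection{Existence of the periodic coefficient}
We begin with the precise form of~\eqref{e:idea}.

\begin{lemma}\label{l:double}
For all $n\geq1$ and $\lambda>0$,
\begin{equation}\label{e:double}
0\leq2\Lambda_n(\lambda)+\lambda^2+2\lambda d_n-\Lambda_{n+1}(2\lambda)
\leq\log3\,.
\end{equation}
\end{lemma}

\begin{proof}
Take the supremum over $u$ in~\eqref{e:rec}. As
$w_{n,\lambda}(v)=\rme^{\Lambda_n(\lambda)-D_n(v,\lambda)}$, this gives
\[
\rme^{\Lambda_{n+1}(2\lambda)/2}
=\rme^{\Lambda_n(\lambda)+\lambda^2/2+\lambda d_n}\,
\sup_{v\in\bbR}\rmE\,\rme^{-D_n(v-N,\lambda)}\,.
\]
The last supremum is at most $1$, because $D_n\geq0$. Choosing
$v=u_n(\lambda)$ and using~\eqref{e:up}, we see that it is at least
$\rmE\,\rme^{-N^2}=1/\sqrt3$.
\end{proof}

For $1\leq n\leq\infty$, define $\theta_n:\bbR\to\bbR$ by
\begin{equation}\label{e:thetan}
\Lambda_n(\lambda)=\tfrac12\lambda^2+c_0\lambda\log_2\lambda
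-\lambda\,\theta_n(\log_2\lambda)\,,\qquad\lambda>0\,.
\end{equation}
By Lemma~\ref{l:conv}, $\theta_\infty$ is continuous and
$\theta_n\to\theta_\infty$ locally uniformly.

\begin{proposition}\label{p:theta}
The limit along the integers
\begin{equation}\label{e:theta}
\theta(s):=\lim_{k\to\infty}\theta_\infty(s+k)
\end{equation}
exists, and is a continuous function of period $1$. Moreover,
$\theta_n(s)-\theta(s)\to0$ along any sequence of pairs $(n,s)$ with
$s\to\infty$ and $s/n\to0$.
\end{proposition}

\begin{proof}
Take $\lambda=2^r$ in~\eqref{e:double} and divide by $2\lambda$. In the
notation~\eqref{e:thetan} the result is
\[
0\leq\theta_{n+1}(r+1)-\theta_n(r)-(c_0-d_n)\leq2^{-r-1}\log3\,.
\]
Adding $k$ consecutive inequalities of this form and using~\eqref{e:dn},
we obtain, for $r\in\bbR$ and integers $0\leq k<n$,
\begin{equation}\label{e:sum}
0\leq\theta_n(r+k)-\theta_{n-k}(r)-\frac{3}{2c_0}\log\frac{n}{n-k}
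\leq2^{-r}\log3\,.
\end{equation}
Letting $n\to\infty$ gives
$0\leq\theta_\infty(r+k)-\theta_\infty(r)\leq2^{-r}\log3$ for all $r$ and
$k\geq0$. The sequence in~\eqref{e:theta} is thus non-decreasing and
bounded. Its limit has period $1$ and satisfies
\begin{equation}\label{e:rate}
0\leq\theta(r)-\theta_\infty(r)\leq2^{-r}\log3\,.
\end{equation}
With $r=s+k$, this shows that the convergence in~\eqref{e:theta} is locally
uniform, so $\theta$ is continuous.

Now let $s\to\infty$ with $s/n\to0$. Fix $j\geq0$ and write $s=r+k$, where
$r\in[j,j+1)$ and $k$ is an integer. Then eventually $0\leq k<n$, and we
have $k/n\to0$ and $n-k\to\infty$. Since $\theta(s)=\theta(r)$,
inequalities~\eqref{e:sum} and~\eqref{e:rate} yield
\[
\big|\theta_n(s)-\theta(s)\big|
\leq\frac{3}{2c_0}\log\frac{n}{n-k}
+\sup_{[j,j+1]}\big|\theta_{n-k}-\theta_\infty\big|+2^{1-j}\log3\,.
\]
The first two terms on the right tend to $0$, and $j$ is arbitrary.
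\end{proof}

\subsection{Location of the maximizer}

\begin{proposition}\label{p:loc}
There exist $\lambda_0,\delta>0$ such that, uniformly in $n\geq1$ and
$\lambda_0\leq\lambda\leq2^{\delta n}$,
\begin{equation}\label{e:loc}
u_n(\lambda)=\lambda+c_0\log_2\lambda+O(1)\,.
\end{equation}
\end{proposition}

\begin{proof}
Apply~\eqref{e:low} to $D_n(u_n(\lambda),\mu)$, where $\mu\geq0$. In view
of~\eqref{e:touch}, it reads
\[
\Lambda_n(\mu)-\Lambda_n(\lambda)-(\mu-\lambda)\,u_n(\lambda)
\geq\tfrac12\sigma_n^2(\mu-\lambda)^2\,.
\]
The choices $\mu=0$ and $\mu=2\lambda$ give
\begin{equation}\label{e:squeeze}
\frac{\Lambda_n(\lambda)}{\lambda}+\frac{\sigma_n^2\lambda}{2}
\ \leq\ u_n(\lambda)\ \leq\
\frac{\Lambda_n(2\lambda)-\Lambda_n(\lambda)}{\lambda}
-\frac{\sigma_n^2\lambda}{2}\,.
\end{equation}
By Proposition~\ref{p:theta}, there are $s_0\geq1$ and $\delta\in(0,1)$
such that $|\theta_n(s)|\leq\|\theta\|_\infty+1$ whenever
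$s_0\leq s\leq2\delta n$. Put $\lambda_0:=2^{s_0}$. If
$\lambda_0\leq\lambda\leq2^{\delta n}$, this bound applies at both
$s=\log_2\lambda$ and $s=\log_2\lambda+1$, so by~\eqref{e:thetan},
\[
\frac{\Lambda_n(\lambda)}{\lambda}
=\frac\lambda2+c_0\log_2\lambda+O(1)\,,\qquad
\frac{\Lambda_n(2\lambda)}{\lambda}
=2\lambda+2c_0\log_2\lambda+O(1)\,.
\]
Also $\sigma_n^2\lambda=\lambda+O(1)$, since $\lambda\leq2^n$. Both bounds
in~\eqref{e:squeeze} are therefore equal to
$\lambda+c_0\log_2\lambda+O(1)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\theta$ be given by~\eqref{e:theta}. Suppose first that
$u_0\leq u\leq2^{b_n}$, where $u_0$ is a large constant depending only on
the sequence $(b_n)$, and set
\[
\lambda:=u-c_0\log_2u\,.
\]
As $u\to\infty$ we have $\lambda/u\to1$. Moreover, the constraint
$u\leq2^{b_n}$ forces $n\to\infty$, so that
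$(\log_2\lambda)/n\leq b_n/n\to0$. Hence Proposition~\ref{p:loc} applies
if $u_0$ is large enough, and gives
\[
u_n(\lambda)=u+c_0\log_2(\lambda/u)+O(1)=u+O(1)\,.
\]
By~\eqref{e:up} it follows that $D_n(u,\lambda)=O(1)$. Then~\eqref{e:low}
shows that $F_n'(u)=\lambda+O(1)$, which is~\eqref{e:slope} in this range.
Furthermore, by~\eqref{e:thetan} and the definition of $\lambda$,
\[
F_n(u)=\lambda u-\Lambda_n(\lambda)+D_n(u,\lambda)
=\frac{\lambda^2}{2}
+\lambda\Big(c_0\log_2\frac u\lambda+\theta_n(\log_2\lambda)\Big)+O(1)\,.
\]
By Proposition~\ref{p:theta} and the uniform continuity of $\theta$, the
expression in parentheses equals $\theta(\log_2u)+o(1)$ as $u\to\infty$,
uniformly over $n$ with $u\leq2^{b_n}$. Since $\lambda=u+o(u)$ and $\theta$
is bounded, this proves~\eqref{e:value}.

It remains to prove~\eqref{e:slope} for $u\leq u_0$. On this half-line
$u^+-c_0\log_2(u\vee1)$ is bounded, so we only need to bound $F_n'$.
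By~\eqref{e:low} with $\lambda=0$,
\[
F_n'(u)^2\leq4F_n(u)\leq4\sup_{k\geq1}F_k(u_0)\,.
\]
The supremum is finite, because each $p_k(u_0)$ is positive and
$p_k(u_0)\to p_\infty(u_0)>0$.
\end{proof}

\end{document}
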